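\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{\bf Integer colorings with no rainbow solution of a linear system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
\small\noindent{\bf Abstract:}
Given a homogeneous linear system in $k\ge3$ variables, which subset of $[n]$ has the most $r$-colorings with no rainbow solution? We prove that for every density regular system and large $n$ the answer is $[n]$, which settles a question of Lin, Wang and Zhou. We also characterize the systems for which, whatever $r\ge k$ is, almost all such colorings of $[n]$ use $k-1$ colors. For the equation $x_1+\dots+x_h=y_1+\dots+y_\ell$ with $h>\ell$, we determine for all $h,\ell,r$ the exponential growth rate of the maximum and of the count for $[n]$, a problem raised by Cheng, Jing, Li, Wang and Zhou. For $x+y=z$ we find the extremal sets in the remaining cases $4\le r\le7$, which proves their conjecture for large $n$.
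\end{minipage}
\end{center}

\section{Introduction}
Let $[n]=\{1,\dots,n\}$, and let $M$ be an integer matrix with $k\ge3$ columns. A \emph{solution} in $S\subseteq[n]$ is a vector $z\in S^k$ with $Mz=0$. We assume throughout that $M$ is \emph{irredundant}, that is, it has a solution in distinct positive integers. Under a coloring $\chi:S\to[r]$, a solution is \emph{rainbow} if its entries have $k$ different colors. Let $g_{r,M}(S)$ be the number of $r$-colorings of $S$ with no rainbow solution. We call $S$ \emph{extremal} if it maximizes $g_{r,M}$ among the subsets of $[n]$.

The matrix $M$ is \emph{density regular} if, for large $n$, every subset of $[n]$ of any fixed positive density contains a solution with distinct entries. Szemer\'edi's theorem \cite{Sz} says that the system defining $k$-term arithmetic progressions has this property. In general, it holds exactly when the columns of $M$ sum to zero \cite{FGR}.

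The problem of maximizing the number of colorings that avoid a given pattern goes back to Erd\H{o}s and Rothschild \cite{Er}. For rainbow cliques, Hoppen, Lefmann and Odermann \cite{HLO} proved that the Tur\'an graph is optimal once $r$ is large, and Balogh and Li \cite{BL} treated the rainbow triangle for all $r$. In the integers, colorings with $k-1$ colors are always allowed, and one asks whether they dominate, that is, whether
\begin{equation}\label{eq:typical}
g_{r,M}([n])=\left(\binom r{k-1}+o(1)\right)(k-1)^n .
\end{equation}
Li, Broersma and Wang \cite{LBW} for $k=3$, and Lin, Wang and Zhou \cite{LWZ} for all $k$, proved that for $k$-term progressions \eqref{eq:typical} holds and $[n]$ is the unique extremal set. Li and Wang \cite{LW} recently proved the same for generalized Sidon systems, also in higher dimensions. For $x+y=z$, Cheng, Jing, Li, Wang and Zhou \cite{CJLWZ} proved \eqref{eq:typical} and found the extremal sets for $r=3$ and $r\ge8$.

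Three problems remain from these papers. The first, from \cite{LWZ}, is to find the extremal sets for an arbitrary density regular matrix. The second, from \cite{CJLWZ}, is to count the colorings for
\begin{equation}\label{eq:hl}
x_1+\dots+x_h=y_1+\dots+y_\ell ,
\end{equation}
which is done in \cite{LW} for $h=\ell$. The third is a conjecture of \cite{CJLWZ} on $x+y=z$ with $4\le r\le7$. We address them in this order. Our first result classifies all linear systems.

\begin{theorem}\label{thm:class}
Let $M$ be irredundant with $k\ge3$ columns.
\begin{itemize}
\item[\rm(i)] If the columns sum to zero, or do so after one of them is deleted, then \eqref{eq:typical} holds for every $r\ge k$. For any other $M$ and every sufficiently large $r$, we have $g_{r,M}([n])\ge k^n$ for large $n$.
\item[\rm(ii)] If the columns sum to zero, then for every $r\ge2$ and large $n$ the only extremal set is $[n]$. For any other $M$ and every sufficiently large $r$, we have $\max_Sg_{r,M}(S)\ge k^n$ for large $n$.
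\end{itemize}
\end{theorem}

We turn to \eqref{eq:hl} with $h>\ell\ge1$, and put $k=h+\ell$ and $s=h-\ell$. Let $\rho$ be the least positive integer that does not divide $s$. It is a power of a prime $p$. Call a sequence $B_1\supseteq B_2\supseteq\cdots$ of subsets of $\Z_\rho$ \emph{admissible} if $0\in B_i=-B_i$ and $\rho/p\notin B_1+\dots+B_i$ for every $i$. Let
\[
\gamma(\rho)=\max\prod_{i\ge2}\Big(\frac i{i-1}\Big)^{|B_i|-1},
\]
where the maximum is over admissible sequences. This is a finite problem. Lemma~\ref{lem:gamma} solves it when $\rho$ is a prime or a power of $2$. In particular $\gamma(\rho)=1$ for $\rho\le5$, $\gamma(7)=4$ and $\gamma(8)=9$. Define\[
c_0=r^{s/h},\qquad c_j=j^{\frac{\ell}{h-j}}\,r^{\frac{s-j}{h-j}}\quad(1\le j<s),\qquad c_*=(\gamma(\rho)\,r)^{1/\rho}.
\]

\begin{theorem}\label{thm:rate}
Let $M$ be the equation \eqref{eq:hl} with $h>\ell\ge1$, and let $r\ge k$. Then
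\begin{align*}
\lim_{n\to\infty}g_{r,M}([n])^{1/n}&=\max\{k-1,\ c_1,\dots,c_{s-1}\},\\
\lim_{n\to\infty}\max_{S\subseteq[n]}g_{r,M}(S)^{1/n}&=\max\{k-1,\ c_0,c_1,\dots,c_{s-1},\ c_*\}.
\end{align*}
Moreover, \eqref{eq:typical} holds whenever $k-1>c_j$ for all $1\le j<s$.
\end{theorem}

The next theorem describes the extremal sets.

\begin{theorem}\label{thm:struct}
In Theorem~\ref{thm:rate}, suppose that exactly one of $k-1,c_0,\dots,c_{s-1},c_*$ attains their maximum $c$. Let $n$ be large and let $S$ be extremal.
\begin{itemize}
\item[\rm(i)] If $c=k-1$, then $S=[n]$.
\item[\rm(ii)] If $c=c_j$ with $j\ge1$, then $|S|=n-o(n)$.
\item[\rm(iii)] If $c=c_0$, then $S$ differs from $(\ell n/h,n]$ in $o(n)$ elements.
\item[\rm(iv)] If $c=c_*$, then $S$ contains all but $o(n)$ elements of a class $\{x\in[n]:x\equiv x_0\pmod\rho\}$ with $\rho\nmid sx_0$. If also $\rho\le3$, then $S$ is exactly a largest such class.
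\end{itemize}
\end{theorem}

Finally, we prove the conjecture of \cite{CJLWZ} in the open cases, for large $n$.

\begin{theorem}\label{thm:schur}
Let $M$ be the equation $x+y=z$, let $4\le r\le7$, and let $n$ be large. The extremal set is unique. It is
\begin{itemize}
\item[\rm(i)] $[n/2-1,n]$, with $r^{n/2}(3-2/r)^2$ colorings, if $n$ is even;
\item[\rm(ii)] $[n]$, if $n$ is odd and $r=4$;
\item[\rm(iii)] $[(n-1)/2,n]$, with $r^{(n+1)/2}(3-2/r)$ colorings, if $n$ is odd and $r\ge5$.
\end{itemize}
\end{theorem}

\noindent\textit{Remark.} Theorem~\ref{thm:rate} exhibits two phenomena that occur neither for density regular systems nor for $x+y=z$.

First, a nearly full set can be extremal while colorings with $k-1$ colors are exponentially rare. For $x_1+\dots+x_7=y$, the maximum $c$ is $7$ for $r\in\{8,9\}$, is $c_3=(3r^3)^{1/4}$ for $10\le r\le12$, and is $c_0=r^{6/7}$ for $r\ge13$. The middle rate comes from using three colors on $[1,n/4]$ and all $r$ colors above it.

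Second, the arithmetic analogue of the theorem of \cite{HLO} is false. If $s=60$ and $h\ge420$, then $c=(4r)^{1/7}$ for all large $r$. Letting $r\to\infty$ shows that solution-free sets have at most $n/7+o(n)$ elements. Hence for no large $r$ are they extremal, even at the exponential scale.

\medskip
Our use of templates and containers follows \cite{FOU,BL,CJLWZ,LWZ}, and Proposition~\ref{prop:ordered} is an abstract form of the argument in the last three of these papers. Distinct representatives of palettes are used for graphs in \cite{CLZ}. The main new ingredient is a weighted theorem on nested sets with no transversal solution (Proposition~\ref{prop:key}). Its proof reduces a set modulo its diameter and applies Kneser's theorem, a device we take from Lev \cite{Lev96}. Single sets without solutions of \eqref{eq:hl}, for which the top interval and the classes modulo $\rho$ are the familiar examples, were studied in \cite{Bi,Sch,Lev03}. Sums and products of the sizes of sets with no transversal solution were studied for $\ell=1$ in \cite{Gy}.

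\bigskip
\noindent{\bf Organization.} Section~\ref{sec:prelim} collects the tools and gives a criterion for \eqref{eq:typical}. Theorems~\ref{thm:class}--\ref{thm:schur} are proved in Sections~\ref{sec:class}--\ref{sec:schur}, in order. Section~\ref{sec:remarks} lists what remains open.

\section{Notation and preliminaries}\label{sec:prelim}
\noindent{\bf Notation.} Logarithms are natural, and intervals are intervals of integers. The matrix $M$ and the number $r$ are fixed, and $r\ge k$ unless stated otherwise. Sets and templates depend on $n$, and asymptotic statements refer to $n\to\infty$ along an arbitrary infinite sequence. We write $jA$ for the $j$-fold sumset of $A$.

\subsection{Results from additive combinatorics}

\begin{theorem}[Szemer\'edi \cite{Sz}, Varnavides \cite{Va}]\label{thm:var}
For fixed $K\ge2$ and $\alpha>0$, every $Y\subseteq[n]$ with $|Y|\ge\alpha n$ contains $\Omega(n^2)$ progressions $x,x+d,\dots,x+Kd$ with $d\ge1$.
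\end{theorem}

\begin{theorem}[Green \cite{Gr}]\label{thm:removal}
Let $k\ge3$ and $A_1,\dots,A_k\subseteq\Z_N$. If $z_1+\dots+z_k=0$ has $o(N^{k-1})$ solutions with $z_i\in A_i$, then all of them can be destroyed by deleting $o(N)$ elements from each $A_i$.
\end{theorem}

\begin{theorem}[Kneser; see \cite{Na}]\label{thm:kneser}
Let $B_1,\dots,B_j$ be nonempty subsets of a finite abelian group, and let $H$ be the stabilizer of their sum. Then $|B_1+\dots+B_j|\ge\sum_i|B_i+H|-(j-1)|H|$.
\end{theorem}

\begin{theorem}[Freiman; see \cite{Na}]\label{thm:freiman}
A finite set $A\subseteq\Z$ with $|2A|\le3|A|-4$ lies in an arithmetic progression with $|2A|-|A|+1$ terms.
\end{theorem}

For $X\subseteq[n]$ and $t\ge0$, let $\varphi(t)$ count the $y\in[n-t]$ for which exactly one of $y,y+t$ lies in $X$. Then $\varphi(t+t')\le\varphi(t)+\varphi(t')$ and $\sum_t\varphi(t)=|X|(n-|X|)$. For fixed $K$ we get $\varphi(t)\le K\varphi(\lfloor t/K\rfloor)+K\varphi(\lceil t/K\rceil)$. Summing over $t$ shows that, for any fixed $\eta>0$,
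\begin{equation}\label{eq:phi}
\sum_{t\le\eta n}\varphi(t)=o(n^2)\quad\Longrightarrow\quad|X|(n-|X|)=o(n^2).
\end{equation}

\subsection{Templates and containers}
We use the following form of the container theorem \cite{BMS,ST}. Here $\Delta_j$ is the largest number of edges containing a given set of $j$ vertices.

\begin{theorem}[{\cite[Corollary 3.6]{ST}}]\label{thm:cont}
For all $k$ and $\varepsilon>0$ there are $\delta,C>0$ with the following property. Let $\mathcal H$ be a $k$-uniform hypergraph with $N$ vertices and average degree $d>0$. Suppose that $0<\tau<\delta$ and $\Delta_j\le\delta d\tau^{j-1}$ for $2\le j\le k$. Then there are at most $\exp(CN\tau\log(1/\tau))$ vertex sets, each spanning at most $\varepsilon e(\mathcal H)$ edges, such that every independent set lies in one of them.
\end{theorem}

\begin{definition}
Let $m\ge2$. A family $\cE$ of $k$-subsets of $[n]$, called \emph{edges}, is \emph{$m$-spread} if the following hold.
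\begin{itemize}
\item[(E1)] Uniformly, every point lies in $\Omega(n^{m-1})$ edges and every pair in $O(n^{m-2})$ edges.
\item[(E2)] If $o(n^m)$ edges meet both $X$ and $[n]\setminus X$, then $|X|(n-|X|)=o(n^2)$.
\end{itemize}
A \emph{template} is a map $P:[n]\to2^{[r]}$, and $P(x)$ is the \emph{palette} of $x$. Its \emph{support} is $S=\{x:P(x)\ne\emptyset\}$ and its \emph{weight} is $\prod_{x\in S}|P(x)|$. An edge is \emph{rainbow in $P$} if its palettes have distinct representatives. The template is \emph{good} if $o(n^m)$ edges are rainbow in it.
\end{definition}

By (E1), every point lies in $O(n^{m-1})$ edges. A greedy choice gives the following fact.
\begin{itemize}
\item[(G)] Given $\Omega(n^{m-1})$ edges through a point $z$ and a set $W$ of $o(n)$ points, $\Omega(n)$ of these edges avoid $W\setminus\{z\}$ and pairwise meet only in $z$.
\end{itemize}

\begin{lemma}\label{lem:cont}
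Let $\cE$ be $m$-spread and $S\subseteq[n]$. There is a family $\cC$ of $e^{o(n)}$ uniformly good templates with support $S$ such that every $r$-coloring $\chi$ of $S$ with no rainbow edge satisfies $\chi(x)\in P(x)$ on $S$ for some $P\in\cC$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the hypergraph on $[n]\times[r]$ whose edges are the rainbow colorings of members of $\cE$. It has $\Theta(n^m)$ edges, $d=\Theta(n^{m-1})$, and $\Delta_j=O(n^{m-2})$ for $j\ge2$. For $\tau=n^{-1/k}$ we have $\Delta_j/(d\tau^{j-1})=O(n^{-1/k})$. Apply Theorem~\ref{thm:cont} with $\varepsilon\to0$ sufficiently slowly, and regard the resulting sets as templates. Discard those with an empty palette in $S$, and restrict the others to $S$.
\end{proof}

\begin{proposition}\label{prop:ordered}
Let $\cE$ be $m$-spread and $S\subseteq[n]$. Suppose that every good template with support $S$ and weight at least $(k-1)^{n-o(n)}$ has $|P(x)|=k-1$ for all but $o(n)$ points $x\in[n]$. Then the number of $r$-colorings of $S$ with no rainbow edge is at most
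\[
\binom r{k-1}(k-1)^{|S|}+o\big((k-1)^n\big).
\]
\end{proposition}

\begin{proof}
Take $\cC$ from Lemma~\ref{lem:cont}, and choose $\delta\to0$ with $|\cC|(k-1)^{-\delta n}\to0$. The templates of weight below $(k-1)^{(1-\delta)n}$ contribute $o((k-1)^n)$ colorings. Let $P$ be one of the others. The estimates below are uniform in $P$, since we may apply them to the worst $P$ for each $n$.

If $k$ palettes of size $k-1$ are not all equal, then they have distinct representatives by Hall's theorem. So for each $(k-1)$-set $C\subseteq[r]$, only $o(n^m)$ edges meet both $\{x:P(x)=C\}$ and its complement. By (E2), some $C$ is the palette of all but $o(n)$ points of $[n]$.

It remains to count colorings $\chi$ for which, for some $C$, the set $W=[n]\setminus\chi^{-1}(C)$ has size $o(n)$. At most $\binom r{k-1}(k-1)^{|S|}$ of them use only colors of $C$. For the others there are $e^{o(n)}$ choices of $C$, $W$ and the colors on $W\cap S$. Fix these, and fix $z\in W\cap S$. By (G) there are $\Omega(n)$ edges through $z$ that are otherwise disjoint and avoid $W\setminus\{z\}$. In each, the other $k-1$ points must not receive all the colors of $C$. This leaves at most $(k-1)^ne^{-\Omega(n)}$ completions.
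\end{proof}

Colorings with exactly $k-1$ colors give $g_{r,M}([n])\ge(\binom r{k-1}-o(1))(k-1)^n$. Suppose that every edge of $\cE$ is the set of entries of a solution. If the hypothesis of Proposition~\ref{prop:ordered} holds for $S=[n]$, we obtain \eqref{eq:typical}. If it holds for all $S$, then $[n]$ is also the unique extremal set for large $n$, because $|S|<n$ loses a factor of at least $k-1-o(1)$.

\section{Proof of Theorem~\ref{thm:class}}\label{sec:class}
For $2\le r<k$ we have $g_{r,M}(S)=r^{|S|}$, so let $r\ge k$. For a template $P$ put $Y=\{x:|P(x)|\ge k\}$. If $|Y|=o(n)$ and the weight is at least $(k-1)^{n-o(n)}$, then all but $o(n)$ palettes have size $k-1$. In Cases 1 and 2 it therefore suffices to find a $2$-spread family of solutions for which the relevant good templates have $|Y|=o(n)$.

\medskip\noindent{\bf Case 1: the columns sum to zero.}
Translating and rescaling a solution with distinct entries gives a solution $(a_1,\dots,a_k)$ in distinct integers with minimum $0$ and greatest common divisor $1$. Let $K=\max a_i$. Let $\cE$ consist of the sets $\{x+a_id:i\in[k]\}\subseteq[n]$ with $d\in\Z\setminus\{0\}$. These are solutions, and every pair lies in $O(1)$ of them.

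Let $1\le d\le n/(2K)$. A point $y\le n/2$ lies in the edge $\{y+a_id\}_i$, and a point $y>n/2$ lies in $\{y-a_id\}_i$. This gives (E1). It also shows that every pair $\{y,y+a_id\}\subseteq[n]$ lies in an edge: start from $y$ if $y\le n/2$, and from $y+a_id$ otherwise. So if $X$ is as in (E2), then $\sum_{d\le n/(2K)}\varphi(a_id)=o(n^2)$ for each $i$.

Write $1=b-b'$, where $b$ and $b'$ are nonnegative integer combinations of the $a_i$. If $(b+b')d\le n$, then any $y,y+d\in[n]$ are joined through $y+bd$ or $y-b'd$ without leaving $[n]$. Hence
\[
\varphi(d)\le2\varphi(bd)+2\varphi(b'd)=O\Big(\sum_i\varphi(a_id)\Big),
\]
and \eqref{eq:phi} gives (E2).

Every edge inside $Y$ is rainbow in $P$. By Theorem~\ref{thm:var}, every good template has $|Y|=o(n)$, whatever its support. This proves \eqref{eq:typical} and that $[n]$ is the unique extremal set.

\medskip\noindent{\bf Case 2: the first $k-1$ columns sum to zero.}
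Take a solution $(a_1,\dots,a_k)$ in distinct positive integers, and let $K=\max a_i$. For $x\in\Z$ and $d\ge1$, the vector
\[
(x+a_1d,\ \dots,\ x+a_{k-1}d,\ a_kd)
\]
is a solution. Let $\cE$ consist of the $k$-subsets of $[n]$ that arise in this way. Any two coordinates determine $(x,d)$, so every pair lies in $O(1)$ edges.

Given $y\in[n]$ and $1\le d\le n/(2K)$, choose $x$ so that $y$ is the least of the first $k-1$ entries if $y\le n/2$, and the greatest otherwise. All entries lie in $[n]$, and for each $y$ they are distinct for all but $O(1)$ values of $d$. This gives (E1). The edge contains both $y$ and $a_kd$. So if $X$ is as in (E2), then for some $d$ all but $o(n)$ points $y$ lie on the same side as $a_kd$. This gives (E2).

Let $P$ be good with support $[n]$. An edge whose first $k-1$ entries lie in $Y$ is rainbow in $P$: color its last entry first and continue greedily. All but $O(n)$ of the progressions $x,x+d,\dots,x+Kd$ in $Y$ give such an edge. Thus $|Y|=o(n)$ by Theorem~\ref{thm:var}, and \eqref{eq:typical} follows.

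\medskip\noindent{\bf Case 3: the converse statements.}
Let $M_i$ be the $i$th column, and suppose that $v=\sum_iM_i\ne0$. For large $Q$, the set $\{x\in[n]:x\equiv1\pmod Q\}$ contains no solution. It has at least $r^{n/Q}$ colorings, which completes (ii).

Now suppose also that $v\ne M_i$ for all $i$. Take $Q$ to be a large multiple of all nonzero entries of $M$, take $\varepsilon>0$ small, and put
\[
T=\{x\in[n]:x\equiv1\ (\mathrm{mod}\ Q),\ x>(1-\varepsilon)n\}.
\]
Suppose that a solution $z$ in $[n]$ has $z_j\in T$ for all $j\ne i$. If $v$ is not a rational multiple of $M_i$, choose an integer row vector $y$ with $yM_i=0$ and $yv\ne0$. Then $0=yMz\equiv yv\pmod Q$, which is false for large $Q$.

Otherwise $v=\tau M_i$ with $\tau\notin\{0,1\}$. Consider a row in which $M_i$ has an entry $e\ne0$. Reducing its equation modulo $e$ gives $\tau\in\Z$. Comparing sizes gives $z_i=(1-\tau+O(\varepsilon))n$, which is outside $[n]$.

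So every solution has at least two entries outside $T$. Every coloring that is constant on $[n]\setminus T$ is therefore counted, and $g_{r,M}([n])\ge r^{|T|}\ge k^n$ for large $r$ and $n$. \qed

\section{Proof of Theorem~\ref{thm:rate}}\label{sec:rate}
In this section and the next, $M$ is the equation \eqref{eq:hl} with $h>\ell$, and $g=g_{r,M}$. Let $\cE$ be the family of $k$-subsets of $[n]$ that can be ordered to form a solution.

\subsection{From templates to free chains}

\begin{lemma}\label{lem:through}
Fix a modulus $q\ge1$. Place $z\in[n]$ in a position of \eqref{eq:hl}: on the left if $z\le n/2$, on the right if $z>n/2$, or on either side if $\ell\ge2$. Let $C$ be a residue class modulo $q$ such that \eqref{eq:hl} holds modulo $q$ when all other entries lie in $C$. Then, uniformly in $z$, there are $\Omega(n^{k-2})$ solutions with distinct entries, with $z$ in that position and the other entries in $C\cap[n]$.
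\end{lemma}

\begin{proof}
We first give a real solution. If $z$ is on the left, set the right entries to $3n/4$ and the other left entries to $(3\ell n/4-z)/(h-1)$. If $z$ is on the right, set the other right entries to $n/2$ and the left entries to $(z+(\ell-1)n/2)/h$. All these values lie in $[n/(4k),3n/4]$. Choose $k-2$ of the entries in $C$, within $n/(8k^2)$ of these values. The last entry is then determined and lies in $C\cap[n]$.

Only $O(n^{k-3})$ of these solutions have a repeated entry. For $k\ge4$ this is because the equation, the value of $z$ and a coincidence are independent linear conditions. For $k=3$ it is immediate.
\end{proof}

\begin{lemma}\label{lem:spread}
The family $\cE$ is $(k-1)$-spread.
\end{lemma}

\begin{proof}
Every pair lies in $O(n^{k-3})$ edges, so Lemma~\ref{lem:through} gives (E1). Fix $\eta>0$ and let $\eta n\le t\le n/2$. Put $y$ on the left and $y+t$ on the right. Setting the other right entries to $n/4$ and the other left entries to $(t+(\ell-1)n/4)/(h-1)$ gives a real solution with these entries in $[\eta n/k,n/2]$. Perturbing as above, we get $\Omega_\eta(n^{k-3})$ integer solutions for each such pair.

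In total, $O(n^{k-2})$ solutions have a repeated entry. So if $X$ is as in (E2), then $\sum_{\eta n\le t\le n/2}\varphi(t)=o(n^2)$. The terms with $t<\eta n$ contribute at most $\eta n^2$. Since $\eta$ is arbitrary, \eqref{eq:phi} gives (E2).
\end{proof}

\begin{definition}
Sets $[n]\supseteq S_1\supseteq\dots\supseteq S_k$ form a \emph{free chain} if there are no $z_i\in S_i$, distinct or not, that can be rearranged into a solution of \eqref{eq:hl}. Put
\[
w_i=\log\frac i{i-1}\quad(2\le i<k),\qquad w_k=\log\frac r{k-1}.
\]
Passing to a subsequence, we always assume that $|S_i|/n\to\alpha_i$ for each $i$. The \emph{value} of the chain is $V=\sum_{i=2}^kw_i\alpha_i$.
\end{definition}

\begin{lemma}\label{lem:chain}
\begin{itemize}
\item[\rm(i)] Every free chain satisfies $g(S_1)\ge e^{Vn-o(n)}$.
\item[\rm(ii)] For every good template $P$, there is a free chain in which $S_i$ is obtained from $\{x:|P(x)|\ge i\}$ by deleting $o(n)$ points. The weight of $P$ is at most $e^{Vn+o(n)}$.
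\end{itemize}
\end{lemma}

\begin{proof}
(i) Allow the colors $[i]$ on $S_i\setminus S_{i+1}$ for $i<k$, and all colors on $S_k$. In a rainbow solution, the entry with the $i$th smallest color would lie in $S_i$. So all of these $\exp(\sum w_i|S_i|)$ colorings are counted.

(ii) Distinct points $z_i$ with $|P(z_i)|\ge i$ have distinct representatives, chosen greedily. Hence, for each choice of $\ell$ indices to be placed on the right, there are $o(n^{k-1})$ solutions with $|P(z_i)|\ge i$ for all $i$. Apply Theorem~\ref{thm:removal} in $\Z_{kn+1}$ for each choice, and delete all the removed points from every set. The weight bound holds because $w_2+\dots+w_i=\log i$ for $i<k$ and $w_2+\dots+w_k=\log r$.
\end{proof}

\subsection{The constructions}

\begin{lemma}\label{lem:gamma}
Every admissible sequence has $B_i=\{0\}$ for $i\ge\rho-1$. If $\rho$ is a prime or a power of $2$, then $\gamma(\rho)=\pi(\lfloor\rho/2\rfloor-1)^2$, where $\pi(N)$ is the largest product of positive integers with sum $N$, and $\pi(0)=1$.
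\end{lemma}

\begin{proof}
Each sum $B_1+\dots+B_j$ contains $0$ and omits $\pm\rho/p$. Every nontrivial subgroup contains $\rho/p$, so the sum has trivial stabilizer. By Theorem~\ref{thm:kneser}, $\sum_i(|B_i|-1)\le\rho-2$, which gives the first statement.

Each $B_i$ is symmetric and has no element of order $2$, so $|B_i|=2b_i+1$ with $\sum b_i\le\lfloor\rho/2\rfloor-1$. The number $\prod_{i\ge2}(i/(i-1))^{b_i}$ is the product of the parts of the partition conjugate to $(b_1,b_2,\dots)$. This gives the upper bound. Conversely, the intervals $[-b_i,b_i]$ have a sum that omits $\lfloor\rho/2\rfloor$. If $\rho$ is a prime or a power of $2$, this element has order $p$, so dilating by a unit makes the intervals admissible.
\end{proof}

The following chains give the lower bounds in Theorem~\ref{thm:rate}, by Lemma~\ref{lem:chain}(i).
\begin{itemize}
\item Take $S_1=\dots=S_{k-1}=[n]$ and $S_k=\emptyset$. The value is $\log(k-1)$.
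\item For $0\le j<s$, take $S_i=[n]$ for $i\le j$ and $S_i=(\ell n/(h-j),n]$ for $i>j$. At least $h-j$ left entries exceed $\ell n/(h-j)$, so the chain is free. The value is $\log c_j$, and $S_1=[n]$ if $j\ge1$.
\item Since $s$ has order $p$ in $\Z_\rho$, there is an $x_0$ with $-sx_0\equiv\rho/p$. For an optimal admissible sequence, take $S_i=\{x\in[n]:x-x_0\bmod\rho\in B_i\}$. A solution would give $\rho/p\in B_1+\dots+B_k$, so the chain is free. As $k>s\ge\rho-1$, the value is $\log c_*$.
\end{itemize}

The first two kinds of chain satisfy the inequality
\begin{equation}\label{eq:star}
\alpha_1+\dots+\alpha_s+\ell\alpha_k\le s,
\end{equation}
and they are optimal subject to it.

\begin{lemma}\label{lem:lp}
If $1\ge\alpha_1\ge\dots\ge\alpha_k\ge0$ satisfy \eqref{eq:star}, then $e^V\le\max\{k-1,c_0,\dots,c_{s-1}\}$. If $\alpha_1=1$, then $c_0$ may be omitted. In either statement, if equality holds and only one number attains the maximum, then the $\alpha_i$ are the densities of the corresponding construction.
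\end{lemma}

\begin{proof}
Put $\mu_j=\alpha_j-\alpha_{j+1}$ for $0\le j\le k$, with $\alpha_0=1$ and $\alpha_{k+1}=0$. Then $\mu$ is a probability vector, $V=\sum_{j=1}^{k-1}\mu_j\log j+\mu_k\log r$, and \eqref{eq:star} reads
\[
\ell\mu_k\le\sum_{j<s}(s-j)\mu_j .
\]
The vertices of this polytope are the unit vectors $e_0,\dots,e_{k-1}$ and the points $\frac{\ell}{h-j}e_j+\frac{s-j}{h-j}e_k$ for $0\le j<s$. The best unit vector is $e_{k-1}$, with value $\log(k-1)$. The other vertices have values $\log c_j$. The condition $\alpha_1=1$ defines the face $\mu_0=0$.
\end{proof}

\subsection{Iterated difference sets}
Consider a free chain with $\alpha_k>0$. Put
\[
A=S_k,\quad a=|A|-1,\quad x_0=\min A,\quad L=\max A-x_0,\quad q=\gcd(A-A),\quad N=L/q .
\]
Then $a\le N$ and $\alpha_k\le1/q$ once we pass to a subsequence on which the bounded integer $q$ is constant. The sets $D_j=jA-jA$ are symmetric subsets of $q\Z$ and increase with $j$. Since $A\subseteq S_i$ for all $i$, freeness gives
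\begin{equation}\label{eq:disjoint}
D_\ell\cap(S_1+\dots+S_s)=\emptyset .
\end{equation}
We call $[iL,(i+1)L)$ the \emph{$i$th layer}. It contains $N$ multiples of $q$.

\begin{lemma}\label{lem:layers}
\begin{itemize}
\item[\rm(i)] For $0\le i<j$, the set $D_j$ has at least $\min\{N,(j-i+1)a/2\}$ elements in the $i$th layer.
\item[\rm(ii)] If $X\ge n$ and $qja\ge X+n$, then $D_j$ contains every multiple of $q$ in $[-X,X]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $f=j-i$, and let $B$ be the image of $(A-x_0)/q$ in $\Z_N$. It has $a$ elements, contains $0$ and generates $\Z_N$. If $fB\ne\Z_N$, then $B$ meets at least two cosets of the stabilizer $H$ of $fB$, so $|H|\le|B+H|/2$. Theorem~\ref{thm:kneser} then gives $|fB|\ge(f+1)a/2$.

An element of $f(A-x_0)$ has the form $i'L+y$ with $0\le y<L$ and $0\le i'\le f$. Then $y\in D_f$, as we see by subtracting $i'$ copies of $\max A$ and $f-i'$ copies of $x_0$ from the corresponding element of $fA$. Thus $D_f$ has at least $|fB|$ elements in $[0,L)$. Now add $iL\in D_i$.

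(ii) Let $i=\lfloor X/L\rfloor\ge1$. Then $ja\ge(i+1)N$, so $(j-i+1)a\ge(i+1)N-(i-1)N=2N$. In particular $i<j$. By (i), $D_j$ contains all multiples of $q$ in the layers $0,\dots,i$, and it is symmetric.
\end{proof}

\begin{lemma}\label{lem:dich}
Let $s\ge2$ and $\alpha_k>0$. Along a subsequence, one of the following holds.
\begin{itemize}
\item[\rm(A)] $|D_\ell\cap[0,sn]|\ge\ell a$, and \eqref{eq:star} holds.
\item[\rm(B)] $q\nmid sx_0$, and $\alpha_1+\alpha_2\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $S_1+\dots+S_s$ lies in $[0,sn]$ and has at least $\sum_{i\le s}|S_i|-s$ elements. By \eqref{eq:disjoint}, the first assertion of (A) implies the second.

Let $m=\lfloor sn/L\rfloor\ge2$. If $\ell\le m$, then $\ell(A-x_0)\subseteq D_\ell\cap[0,sn]$, and (A) holds. So let $\ell>m$, and apply Lemma~\ref{lem:layers}(i) to the layers $0,\dots,m-1$, which lie in $[0,sn]$. If $(\ell-m+2)a/2<N$, then the last two contain at least $(\ell-m+2)a/2$ elements of $D_\ell$ each, and the others at least $a$ each. The total is at least $\ell a$, and again (A) holds.

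Otherwise $D_\ell$ contains all multiples of $q$ in these layers, and hence in $[0,sn-L]$. So $S_1+\dots+S_s$ contains no multiple of $q$ in $[0,sn-L]$. It contains $sx_0\le s(n-L)$, so $q\nmid sx_0$. If $\alpha_1+\alpha_2>1$, then $S_1+S_2\supseteq[n-q+1,n]$ for large $n$ by the pigeonhole principle. Adding $(s-2)x_0$ gives a multiple of $q$ that is at most $(s-1)n\le sn-L$, a contradiction. Thus (B) holds.
\end{proof}

\subsection{Chains that violate \eqref{eq:star}}

\begin{proposition}\label{prop:key}
Suppose that a free chain violates \eqref{eq:star}. Then $\alpha_1<1$ and $e^V\le\max\{k-1,c_*\}$. If equality holds, then $e^V=c_*$. If equality holds and $c_*>k-1$, then along a subsequence $S_k$ consists of all but $o(n)$ elements of a class $x_0$ modulo $\rho$ in $[n]$, with $\rho\nmid sx_0$.
\end{proposition}

\begin{proof}
Since \eqref{eq:star} fails, $\alpha_k>0$. Put $u=\log(k-1)$, $R=\log r$ and $U=\max\{u,R/\rho\}$. From the definition of $V$,
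\begin{equation}\label{eq:crude}
V\le\alpha_kR+(\alpha_2-\alpha_k)u .
\end{equation}

\noindent{\bf The case $s=1$.} Here $\rho=2$ and $\log c_*=R/2$. By \eqref{eq:disjoint}, $A-x_0$ is disjoint from $S_1$, so $\alpha_1+\alpha_k\le1$. In particular $\alpha_1<1$, and $\ell\ge2$ because \eqref{eq:star} fails. By \eqref{eq:crude}, $V\le(\alpha_1+\alpha_k)U\le U$, and equality forces $U=R/2$.

Suppose that $V=R/2>u$. Then $\alpha_1=\alpha_k=1/2$. The set $D_2$ is disjoint from $A$ and has at least $\min\{N,3a/2\}$ elements in $[0,n]$. Hence $N=n/2+o(n)$ and $q\le2$. If $q=1$, then $2(A-x_0)\subseteq D_2$ has at least $2a$ elements and lies in $[0,n+o(n)]$, so it meets $A$. This is impossible, so $q=2$. Now $A-x_0$ contains all but $o(n)$ of the even numbers in $[n]$, so $A$ consists of odd numbers.

\medskip\noindent{\bf The case $s\ge2$.} Alternative (B) of Lemma~\ref{lem:dich} holds. Thus $q\ge\rho$, $\alpha_1<1$, $\alpha_2\le1/2$ and $\alpha_1+\dots+\alpha_s\le s/2$. The failure of \eqref{eq:star} gives
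\begin{equation}\label{eq:room}
\ell\alpha_k>s/2 .
\end{equation}
If $V<U$, there is nothing more to prove, so assume $V\ge U$. Then \eqref{eq:crude} gives $1\le\rho\alpha_k+1/2-\alpha_k$, and hence
\[
\rho\le q\le1/\alpha_k\le2\rho-2 .
\]
It suffices to prove that $q=\rho$ and $V\le\log c_*$, with equality only if $\alpha_k=1/\rho$.

Let $T_i\subseteq\Z_q$ be the image of $S_i-x_0$, and let $t=-sx_0\in\Z_q\setminus\{0\}$. We may assume that these do not depend on $n$. The sets $T_i$ are nested and $T_k=\{0\}$.

\begin{claim}\label{cl:lift}
Suppose that $t=\pm b_1\pm\dots\pm b_f$ with $b_i\in T_i$, $f\le s$, and exactly $j$ minus signs. Then $(q-2)s/2<2j+1$.
\end{claim}

\begin{proof}
Suppose not. Choose $z_i\in S_i$ with $z_i-x_0\equiv b_i$. Put $z_i$ on the left or the right according to its sign, and add copies of $x_0$ on the left until that side has $s+j$ terms. The difference $e$ of the two sides satisfies $e\equiv sx_0+t\equiv0\pmod q$ and $|e|\le(s+j)n$. By \eqref{eq:room} and $q\alpha_k\le1$,
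\[
q(\ell-j)\alpha_k>qs/2-j\ge s+j+1 .
\]
So $\ell>j$, and $e\in D_{\ell-j}$ for large $n$ by Lemma~\ref{lem:layers}(ii). Adding $\ell-j$ elements of $A$ to each side now produces a solution, contrary to freeness.
\end{proof}

If $\rho=2$, then $q=2$ and $V\le\alpha_2R\le R/2$, with equality only if $\alpha_k=1/2$.

If $\rho=3$, then $q\in\{3,4\}$, and Claim~\ref{cl:lift} with $j=0$ gives $t\notin T_2+T_2$. When $q=4$ we have $t=2$, as $s$ is even. In both cases $t\in\{b,2b\}$ for every nonzero $b\in\Z_q$, so $T_2=\{0\}$. Hence $V\le R/q$. Since $V\ge U$, we get $q=3$, $V=R/3$ and $\alpha_k=1/3$.

Now let $\rho\ge4$, so that $s\ge6$ and $q\ge4$. Put $B_i=T_i\cup(-T_i)$. We show that
\begin{equation}\label{eq:omit}
t\notin B_1+\dots+B_k .
\end{equation}
Otherwise take a representation $t=\pm b_1\pm\dots\pm b_f$ with $f$ minimal and with the terms taken from sets $T_i$ with different indices. By nesting we may assume that $b_i\in T_i$. No two of the $f+1$ partial sums, including the empty one, agree up to sign. Indeed, if they did, we could replace the longer initial segment by the shorter one or by its negative. Hence $f\le q/2\le\rho-1\le s$. But $(q-2)s/2\ge3(q-2)\ge q+1\ge2j+1$, which contradicts Claim~\ref{cl:lift}. This proves \eqref{eq:omit}.

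Factor out the stabilizer of the sum in \eqref{eq:omit}. We obtain sets $B_i'\subseteq\Z_{q'}$, with $q'\mid q$, whose sum has trivial stabilizer, contains $0$ and omits $-sx_0$. Thus $q'\nmid s$, so $q'\ge\rho$. Theorem~\ref{thm:kneser} gives $\sum_i(|B_i'|-1)\le q'-2$. Since $\alpha_i\le|B_i'|/q'$ and $B_k'=\{0\}$,
\begin{equation}\label{eq:mod}
V\le\frac1{q'}\Big(R+\sum_{i=2}^{k-1}w_i(|B_i'|-1)\Big).
\end{equation}
Let $\kappa=(\log3)/3$, the maximum of $(\log j)/j$ over positive integers. By partial summation, the sum in \eqref{eq:mod} is
\[
\sum_{j<k}(|B_j'|-|B_{j+1}'|)\log j\le\kappa\sum_i(|B_i'|-1)<\kappa q' .
\]
We also have $(\rho+1)\kappa<u$, that is, $3^{\rho+1}<(k-1)^3$. For $\rho=4$ and $\rho=5$ this follows from $k-1\ge7$ and $k-1\ge13$. For $\rho\ge7$ it follows from the standard bound $\operatorname{lcm}(1,\dots,\rho-1)\ge2^{\rho-2}$, since this least common multiple divides $s$. So if $q'>\rho$, then
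\[
V<\frac R{\rho+1}+\kappa<\frac{\rho U+u}{\rho+1}\le U,
\]
contrary to our assumption.

Therefore $q'=\rho$, and $q=\rho$ because $q<2\rho$. The element $t$ has order $p$, so dilation by a unit takes it to $\rho/p$. The dilated sets $B_i$, continued by $\{0\}$, form an admissible sequence. Now \eqref{eq:mod} gives $V\le\log c_*$. As $w_k>0$, equality requires $\alpha_k=1/\rho$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:rate}]
The lower bounds were given above. Let $S\subseteq[n]$. By Lemmas~\ref{lem:cont}, \ref{lem:spread} and~\ref{lem:chain}, every sequence of $n$ has a subsequence along which there is a free chain with
\begin{equation}\label{eq:reduce}
S_1\subseteq S,\qquad|S\setminus S_1|=o(n),\qquad g(S)\le e^{Vn+o(n)} .
\end{equation}
Lemma~\ref{lem:lp} and Proposition~\ref{prop:key} bound $e^V$ by $\max\{k-1,c_0,\dots,c_{s-1},c_*\}$. If $S=[n]$, then $\alpha_1=1$. So \eqref{eq:star} holds by Proposition~\ref{prop:key}, and Lemma~\ref{lem:lp} gives the bound without $c_0$ and $c_*$.

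Finally, suppose that $k-1>c_j$ for all $1\le j<s$. Let $P$ be a good template with support $[n]$ and weight at least $(k-1)^{n-o(n)}$. Its chain has $\alpha_1=1$ and $e^V\ge k-1$, so Lemma~\ref{lem:lp} gives $\alpha_{k-1}=1$ and $\alpha_k=0$. Proposition~\ref{prop:ordered} now gives \eqref{eq:typical}.
\end{proof}

\section{Proof of Theorem~\ref{thm:struct}}
(i) Let $P$ be a good template of weight at least $(k-1)^{n-o(n)}$, with any support. Its chain has $e^V\ge k-1>c_*$, so \eqref{eq:star} holds by Proposition~\ref{prop:key}. Lemma~\ref{lem:lp} gives $\alpha_{k-1}=1$ and $\alpha_k=0$. Thus Proposition~\ref{prop:ordered} applies to every $S$, and $[n]$ is the unique extremal set.

For the other parts, it suffices to prove the conclusion along a subsequence of any given sequence of extremal sets. Take a chain as in \eqref{eq:reduce}, so that $e^V=c$. In (ii) and (iii), Proposition~\ref{prop:key} shows that \eqref{eq:star} holds, and Lemma~\ref{lem:lp} determines the $\alpha_i$.

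(ii) Here $\alpha_1=1$, as required.

(iii) Here all $\alpha_i$ equal $s/h$, so $S$ differs from $A=S_k$ in $o(n)$ elements. Since $c_0>c_*$, we have $\alpha_k>1/\rho$. It follows that $s\ge2$, and that $q<\rho$, so $q\mid s$. Hence alternative (A) of Lemma~\ref{lem:dich} holds. The disjoint sets $D_\ell\cap[0,sn]$ and $sA$ have at least $\ell a$ and $sa$ elements, and $ha=sn+o(n)$. So they cover all but $o(n)$ elements of $[0,sn]$, and $|sA|=sa+o(n)$.

Both sets lie in $q\Z$, so $q=1$. Also $|2A|\le|sA|-(s-2)a=2a+o(n)$, so $L=a+o(n)$ by Theorem~\ref{thm:freiman}. Thus $\max D_\ell=\ell L=(\ell/h+o(1))sn$, and the top of $[0,sn]$ must be covered by $sA$. Therefore $\max A=n-o(n)$, and $A$ differs from $(\ell n/h,n]$ in $o(n)$ elements.

(iv) By Lemma~\ref{lem:lp}, the inequality \eqref{eq:star} fails. By Proposition~\ref{prop:key}, $S_k$ consists of all but $o(n)$ elements of a class $C\subseteq[n]$ of the required kind.

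Let $\rho\le3$. From $c_*>c_0$ we get $h>2s$, so $\ell\ge2$. For $z\in[n]\setminus C$, both $z-x_0$ and $sx_0$ are nonzero modulo $\rho$, so $sx_0\pm(z-x_0)\equiv0$ for one of the signs. By Lemma~\ref{lem:through} and (G), the point $z$ lies in $\Omega(n)$ edges that are otherwise disjoint and contained in $S_k$. Freeness gives $z\notin S_1$. Hence $|S|\le|C|+o(n)$.

If some $z\in S\setminus C$ existed, then in a uniformly random coloring of $S$ these edges would be rainbow independently, given the color of $z$. This would give $g(S)\le r^{|S|}e^{-\Omega(n)}<r^{|C|}=g(C)$. So $S\subseteq C$. All classes of the required kind are solution-free, so $S$ is a largest one. \qed

\section{Proof of Theorem~\ref{thm:schur}}\label{sec:schur}
Here $M$ is $x+y=z$, $g=g_{r,M}$ and $4\le r\le7$. We start from two results of Cheng et al.

\begin{theorem}[\cite{CJLWZ}]\label{thm:cheng}
Let $r\ge4$ and $S\subseteq[n]$.
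\begin{itemize}
\item[\rm(i)] If $|S|\ge(1-r^{-3})n$, then $g(S)\le\binom r22^{|S|}+o(2^n)$.
\item[\rm(ii)] If $g(S)\ge r^{n/2-o(n)}$, then $S$ is within $o(n)$ elements of the set of odd numbers in $[n]$, of $(n/2,n]$, or, only when $r=4$, of $[n]$.
\end{itemize}
\end{theorem}

Put $F(S)=g(S)/r^{n/2+1}$, $\theta=(3r-2)/r^2$ and $\psi=\sqrt r\,\theta$. A randomly colored triple fails to be rainbow with probability $\theta$, even given the color of one of its elements. Note that $1/r<\theta<1$, and that $\psi>1$ for $4\le r\le7$.

Let $d_0\in\{1,2\}$ have the same parity as $n$. The interval $I=[(n-d_0)/2,n]$ contains exactly $d_0$ solutions with distinct entries, up to order, and they share only $\min I$. So $F(I)=\psi^{d_0}$. For $r=4$ we have $\psi=5/4$, $\psi^2=25/16$ and $F([n])=3/2+o(1)$. Moreover, by Theorem~\ref{thm:cheng}(i), proper subsets of $[n]$ of size $n-o(n)$ then have $F\le3/4+o(1)$.

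It therefore suffices to consider $S\ne I$ within $o(n)$ elements of the odd numbers or of $(n/2,n]$, and to prove that
\begin{equation}\label{eq:goal}
F(S)<\psi^{d_0},\qquad\text{or that $r=4$, $n$ is odd and }F(S)<1.4 .
\end{equation}
If some element of $S$ lies in $\Omega(n)$ otherwise disjoint triples of $S$, then $F(S)\le r^{o(n)}\theta^{\Omega(n)}=o(1)$. When $S$ is close to the odd numbers, any even element $e$ has this property: use the odd pairs $\{x,e-x\}$ if $e\ge n/2$, and $\{x,x+e\}$ otherwise. If there is no even element, then $F(S)<1$.

So let $S$ be close to $(n/2,n]$, and put $t=\min S$. If $t\le0.4n$, the pairs $\{y,y+t\}$ with $n/2<y\le0.6n$ show that $t$ has the same property. If $t\ge n/2$, then $F(S)\le1$. We may thus assume that $0.4n<t<n/2$, and in particular $n-t<2t$. Put $d=n-2t\equiv d_0\pmod2$ and $m=|[t,n]\setminus S|$. Then $F(S)$ is $r^{d/2-m}$ times the probability that a random coloring of $S$ has no rainbow solution.

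\medskip\noindent{\bf Using the least element.} The $d$ pairs $\{y,y+t\}$ with $t<y\le n-t$ are disjoint, and at least $d-m$ of them lie in $S$. Hence
\[
F(S)\le r^{d/2-m}\theta^{d-m}=\psi^{d_0}\,\theta^{(d-d_0)/2}\,(r\theta)^{(d-d_0)/2-m}.
\]
If $m\ge(d-d_0)/2$, this gives \eqref{eq:goal}, because $d=d_0$ and $m=0$ would mean $S=I$. Let $t+b$ be the second element of $S$, so that $m\ge b-1$. The remaining cases are $d\ge4$ with $b<d/2$, and $d=3$ with $m=0$.

\medskip\noindent{\bf The case $d\ge4$ and $b<d/2$.} Form a bipartite graph on the disjoint intervals $(t+b,n-t]$ and $(2t+b,n]$ by joining $y$ to $y+t$, and also to $y+t+b$ when this is at most $n$. It is a union of paths with $2d-3b$ edges. If $m'$ of its vertices are not in $S$, at least $2d-3b-2m'$ edges remain inside $S$.

Fix the colors of $t$ and $t+b$. Each edge forms a triple with one of these two elements, of color $i$ say. The allowed pairs of colors on that edge are given by the $r\times r$ matrix $K_i$ with $K_i(x,y)=1$ if $x=y$ or $i\in\{x,y\}$, and $K_i(x,y)=0$ otherwise. This matrix is symmetric with eigenvalues $1\pm\sqrt{r-1}$ and $1$, so its norm is $\lambda=1+\sqrt{r-1}$. A path with $e$ edges therefore has
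\[
\mathbf 1^TK_{i_1}\cdots K_{i_e}\mathbf 1\le r\lambda^e
\]
allowed colorings, a proportion of at most $\sigma^e$, where $\sigma=\lambda/r<1$.

The point $2t+b$ is not a vertex of the graph. If it lies in $S$, the triple $\{t,t+b,2t+b\}$ contributes a further factor $\theta$ when we average over its colors. If not, its absence contributes a factor $1/r<\theta$. Put $j=d-2b\ge1$. Since $r\sigma^2>1$,
\[
F(S)\le\theta\,r^{d/2-(b-1)-m'}\sigma^{2d-3b-2m'}\le r\theta\,\sigma^b(\sqrt r\,\sigma^2)^j .
\]
We use the following values.
\[
\begin{array}{c|cc|cc|cc}
r&\lambda^4<&r^3&\lambda^5<&r^2(3r-2)&\lambda^7<&r^5\\\hline
4&56&64&153&160&1137&1024\\
5&82&125&244&325&2188&3125\\
6&110&216&355&576&3717&7776\\
7&142&343&489&931&5812&16807
\end{array}
\]
As $\lambda^4<r^3$, we have $\sqrt r\,\sigma^2<1$, so the bound decreases in both $b$ and $j$. If $n$ is even, then $j\ge2$, and
\[
F(S)\le r^2\theta\sigma^5=\psi^2\,\frac{\lambda^5}{r^2(3r-2)}<\psi^2 .
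\]
If $n$ is odd, then $d\ge5$, so $b\ge2$ or $j\ge3$. In the first case $F(S)\le\psi\lambda^4/r^3<\psi$. In the second, $F(S)\le\psi\lambda^7/r^5$, which is less than $\psi$ for $r\ge5$ and less than $1.4$ for $r=4$.

\medskip\noindent{\bf The case $d=3$ and $m=0$.} The triples are $\{t,t+1,n-2\}$, $\{t,t+2,n-1\}$, $\{t,t+3,n\}$ and $\{t+1,t+2,n\}$. Fix $\chi(t)$, and count the allowed colorings of the other six points. Given the colors of $t+1$ and $t+2$, the pair $\{t+3,n\}$ can be colored in $3r-2$ ways if these two colors agree, in $r+2$ ways if they differ and one of them is $\chi(t)$, and in $4$ ways otherwise. The total is
\[
Z=r^2(3r-2)+4(r-1)(3r-2)+4r(r-1)(r+2)+16(r-1)(r-2),
\]
and $F(S)=Z/r^{9/2}$. For $r=4$ we get $Z=664$ and $F(S)<1.3$. For $r=5,6,7$ we get $Z=1285,\ 2176,\ 3379$. Each is less than $r^3(3r-2)$, which means that $F(S)<\psi$. This proves \eqref{eq:goal} and the theorem. \qed

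\section{Concluding Remarks}\label{sec:remarks}
For \eqref{eq:hl}, Theorem~\ref{thm:rate} gives the growth rates in all cases, but Theorem~\ref{thm:struct} does not always give the extremal sets exactly. They remain undetermined in general when two rates tie, and up to $o(n)$ elements in parts (ii) and (iii). Part (iv) is only a partial description when $\rho\ge4$. Theorem~\ref{thm:schur} shows that the exact answer can depend on effects at the end of an interval.

Lemma~\ref{lem:gamma} leaves $\gamma(\rho)$ as a finite computation when $\rho$ is a higher power of an odd prime, which happens only if $840\mid h-\ell$. Dilated intervals give a lower bound.

\begin{question}
Is $\gamma(\rho)=\pi\big((\rho-\rho/p)/2-1\big)^2$ whenever $\rho$ is a power of an odd prime $p$?
\end{question}

For a single equation with arbitrary coefficients, the maximum of $g_{r,M}$ determines the largest density of a solution-free set as $r\to\infty$, and that density is not known in general. The count for $[n]$ itself may be more tractable.

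\begin{question}
Determine the growth rate of $g_{r,M}([n])$ for every single linear equation $M$ and every $r$.
\end{question}

\end{document}
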